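\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Sifted Sets with the Smallest Possible Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Erd\H{o}s called a sequence $u_1<u_2<\cdots$ of pairwise coprime integers with convergent reciprocal sum \emph{good} if the largest gaps between the integers divisible by no $u_n$ are asymptotically no longer than the Chinese remainder theorem forces them to be. He asked whether a good sequence can grow subexponentially. We show that every superpolynomial rate of growth is attained by a good sequence of primes, and that sequences of polynomial growth come within a factor $1+\epsilon$ of being good. The constructions are probabilistic. We also show that Erd\H{o}s's conjecture on $\mathcal B$-free numbers in short intervals holds almost surely for random sets of primes.
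\end{abstract}
\maketitle

\section{Introduction}

The squarefree numbers $s_1<s_2<\cdots$ have positive density, yet the known upper and lower bounds for their largest gaps are very far apart. Filaseta and Trifonov \cite{FT} prove that
\[s_{k+1}-s_k\ll s_k^{1/5}\log s_k,\]
and Pandey \cite{Pandey} lowers the exponent below $1/5$. Granville \cite{Granville} obtains every positive exponent from the $abc$ conjecture. In the other direction, Erd\H{o}s \cite{E51} uses the Chinese remainder theorem to show that
\[s_{k+1}-s_k\gg \frac{\log s_k}{\log\log s_k}\]
for infinitely many $k$, and this is expected to be the correct order.

The squares of the primes can be replaced by any sequence $1<u_1<u_2<\cdots$ of pairwise coprime integers with $\sum 1/u_n<\infty$. We call such a sequence a \emph{sifting sequence}, and we call a positive integer \emph{free} if no $u_n$ divides it. (These are the $\mathcal B$-free numbers for $\mathcal B=\{u_1,u_2,\ldots\}$.) The free integers $a_1<a_2<\cdots$ have density
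\[\delta=\prod_{n=1}^\infty\Bigl(1-\frac1{u_n}\Bigr)>0.\]
Write $G(x)=\max_{a_k<x}(a_{k+1}-a_k)$, and define $t_x$ by
\[u_1u_2\cdots u_{t_x}\le x<u_1u_2\cdots u_{t_x+1}.\]
The Chinese remainder theorem gives
\begin{equation}\label{eq:lower}
G(x)\ge (1+o(1))\frac{t_x}{\delta}
\end{equation}
for every sifting sequence. Erd\H{o}s \cite{E81} calls the sequence \emph{good} if $G(x)\sim t_x/\delta$. He shows that good sequences of primes exist, and asks how slowly they can grow. Can one have $u_n\le n^{O(1)}$? Can one at least have $u_n\le e^{o(n)}$? He expected a negative answer to the first question and a positive answer to the second. Together they form Problem 1101 in Bloom's collection \cite{Bloom}.

We answer the second question in a much stronger form. Any growth faster than polynomial is possible, and it can be prescribed asymptotically. For the resulting sequences we can also determine how sparse the free integers become in intervals of any length. Let $F(x,H)$ be the least number of free integers in $(m,m+H]$, as $m$ runs over the integers with $0\le m\le x$.

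\begin{theorem}\label{thm:good}
Let $v_1\le v_2\le\cdots$ be positive real numbers with $\log v_n/\log n\to\infty$. Then there is a good sequence of primes with $u_n\sim v_n$. Moreover, it can be chosen so that
\begin{equation}\label{eq:count}
F(x,H)=\max(\delta H-t_x,0)+o(H)
\end{equation}
as the integer $H$ tends to infinity, uniformly for $x\ge H$.
\end{theorem}

In particular, for any function $g(n)\to\infty$ there is a good sequence with $u_n\le n^{g(n)}$ for all large $n$. To the best of our recollection, a good sequence with $u_n\le e^{o(n)}$ was announced informally in 2026, in the discussion attached to \cite{Bloom}. We have not been able to consult that argument, and we claim no priority for that special case.

We do not decide Erd\H{o}s's first question. We do show that its answer becomes positive as soon as any fixed factor $1+\epsilon$ is allowed.

\begin{theorem}\label{thm:poly}
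For every real $A>2$ there is a sifting sequence of primes with $u_n\sim n^A$ and
\begin{equation}\label{eq:poly}
G(x)\le\Bigl(\frac{A-1}{A-2}+o(1)\Bigr)\frac{t_x}{\delta}.
\end{equation}
\end{theorem}

Here $t_x\sim\log x/(A\log\log x)$, so the largest gaps have exactly the order $\log x/\log\log x$ that is conjectured for the squarefree numbers.

For an arbitrary sifting sequence much less is known. Erd\H{o}s \cite{E66} proves that $G(x)\ll x^{\theta}$ for an absolute constant $\theta<1$, and conjectures that every $\theta>0$ is permissible. Szemer\'edi \cite{Sz} obtains every $\theta>1/2$, and later work, including that of Sargos and Wu \cite{SW}, reaches $\theta>40/97$. Our last result is that the conjecture holds for almost all sets of primes, even ones whose reciprocal sum barely converges.

\begin{theorem}\label{thm:dense}
Let $\rho:[2,\infty)\to[0,1)$ be nonincreasing, with $\sum_p\rho(p)/p<\infty$. Form a set $\mathcal B$ by including each prime $p$ independently with probability $\rho(p)$. Then almost surely the integers with no prime factor in $\mathcal B$ satisfy
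\[G(x)\le\exp\bigl(o(\sqrt{\log x})\bigr).\]
If $\rho(y)\ll y^{-\alpha}$ with $0<\alpha<1$, then almost surely $G(x)\ll(\log x)^{1/\alpha}$.
\end{theorem}

In all three proofs we make random choices among the primes and use the fact that an integer has few large prime factors. This makes the probability of failure in one interval so small that it can be summed over all intervals. McNew \cite{McNew} uses this method to construct primitive sets with small gaps, and the proof of Theorem \ref{thm:dense} follows his argument closely. Theorems \ref{thm:good} and \ref{thm:poly} need a finer estimate, since the probability of failure has to be compared with the product $u_1\cdots u_{t_x}$ itself.

\section{Sifting short intervals}

We begin with two standard facts that hold for every sifting sequence. Throughout, $m$ and $H$ are integers. For fixed $K$ put $Q_K=u_1\cdots u_K$ and $\delta_K=\prod_{n\le K}(1-1/u_n)$.

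\begin{lemma}\label{lem:small}
As $H\to\infty$, the number of integers in $(m,m+H]$ that are divisible by no $u_n\le H$ is $(\delta+o(1))H$, uniformly in $m$.
\end{lemma}

\begin{proof}
Fix $K$ and let $H\ge u_K$. By periodicity, the number of integers in the interval divisible by none of $u_1,\ldots,u_K$ differs from $\delta_KH$ by at most $Q_K$. Each further $u_n\le H$ removes at most $2H/u_n$ of them. Thus the count differs from $\delta H$ by at most
\[(\delta_K-\delta)H+Q_K+2H\sum_{n>K}\frac1{u_n},\]
and $K$ can be taken arbitrarily large.
\end{proof}

The next lemma is Erd\H{o}s's argument for \eqref{eq:lower}, in the form that we need.

\begin{lemma}\label{lem:crt}
If $t_x\ge K$, then
\[F(x,H)\le\max(\delta_KH+Q_K+K-t_x,\,0).\]
\end{lemma}

\begin{proof}
At most $\delta_KH+Q_K$ integers $h\in[1,H]$ are divisible by none of $u_1,\ldots,u_K$. Assign distinct moduli from $u_{K+1},\ldots,u_{t_x}$ to as many of them as possible. By the Chinese remainder theorem there is an $m$ with $0\le m<x$ such that $Q_K\mid m$, and such that $u_n\mid m+h$ whenever $u_n$ is assigned to $h$. Then $m+h$ can be free only if $h$ is one of the integers left without a modulus.
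\end{proof}

Taking $K$ large gives both \eqref{eq:lower} and the upper bound in \eqref{eq:count}.

We now describe the random sequence. Let $v_1\le v_2\le\cdots$ satisfy $v_n\ge n^2$ for all large $n$. Replacing $v_n$ by $\max(v_n,8)$ changes only finitely many terms, so we assume that $v_1\ge 8$. Put
\[J_n=\Bigl(v_n,\;v_n+\frac{v_n}{\log v_n}\Bigr],\qquad w_n=\frac{v_n}{\log^2v_n}.\]
By the prime number theorem with its classical error term, $J_n$ contains $(1+o(1))w_n$ primes. Since $n=o(w_n)$, we may fix $n_0\ge3$ so that $J_n$ contains at least $n+w_n/2$ primes for all $n\ge n_0$.

For $n<n_0$ let $p_n$ be the $n$th prime. For $n=n_0,n_0+1,\ldots$ in turn, choose $p_n$ uniformly at random from the primes in $J_n$ that have not yet been used. Let $u_1<u_2<\cdots$ be the primes $p_n$ arranged in increasing order. For large $n$, at most $n-1$ of the $p_i$ are less than or equal to $v_n$, while none of $p_1,\ldots,p_n$ exceeds the right endpoint of $J_n$. Hence $u_n\in J_n$. Every outcome is therefore a sifting sequence with $u_n\sim v_n$.

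\begin{lemma}\label{lem:prob}
Let $M\ge2$ be an integer and let $I$ be a finite nonempty set of indices, all at least $n_0$. Then
\[P(p_i\mid M\text{ for all }i\in I)\le\prod_{i\in I}\frac{3\log M}{w_i}.\]
The same bound holds conditionally on $p_1,\ldots,p_j$ for any $j<\min I$.
\end{lemma}

\begin{proof}
Whatever the earlier choices were, $p_i$ is uniformly distributed on a set of at least $w_i/2$ primes. At most $\log M/\log2$ of these divide $M$, and $2/\log 2<3$. Now condition successively on the choices in increasing order of index.
\end{proof}

For positive integers $C$ and $t$ we write
\begin{gather*}
X_t=3^tv_1v_2\cdots v_t,\qquad M(m)=(m+1)(m+2)\cdots(m+Ct),\\
N(m)=\#\{i\ge n_0: p_i\mid M(m)\}.
\end{gather*}
If $C$ is fixed, $t$ is large and $0\le m\le X_t$, then $m+Ct\le2X_t\le v_t^{2t}$. Consequently
\begin{equation}\label{eq:R}
3\log M(m)\le R,\qquad\text{where } R=6Ct^2\log v_t.
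\end{equation}

Call a number $\sigma>1$ \emph{admissible} if for each fixed $C$ the probabilities
\[P\bigl(N(m)\ge\sigma t\text{ for some }0\le m\le X_t\bigr)\]
have a convergent sum over $t$.

\begin{lemma}\label{lem:reduce}
If $\sigma$ is admissible, then almost surely
\[F(x,H)\ge\delta H-\sigma t_x-o(H)\]
as $H\to\infty$, uniformly for $x\ge H$. In particular, $G(x)\le(\sigma+o(1))t_x/\delta$.
\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma, it is almost surely true that for every $C$ and all sufficiently large $t$ we have $N(m)<\sigma t$ throughout $0\le m\le X_t$. Fix such an outcome, fix $C$, and put $t=t_x+1$. Since $u_n\le2v_n$ for large $n$, we have $2x<2u_1\cdots u_t\le X_t$ when $x$ is large.

Let $0\le m\le x$. By Lemma \ref{lem:small}, the interval $(m,m+H]$ contains $(\delta+o(1))H$ integers divisible by no $u_n\le H$. Each prime $p_i>H$ divides at most one of them, and has $i\ge n_0$ once $H$ is large. The interval is covered by $\lceil H/(Ct)\rceil$ intervals of length $Ct$ whose left endpoints lie in $[0,2x]$. So at most $\sigma t\lceil H/(Ct)\rceil$ of these primes have a multiple in it, and
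\[F(x,H)\ge(\delta+o(1))H-\sigma(t_x+1)-\frac{\sigma H}{C}.\]
As $C$ is arbitrary, this proves the first assertion. For the second, fix $\epsilon>0$ and take $H=\lceil(\sigma+\epsilon)t_x/\delta\rceil$. Then $F(x,H)>0$ for large $x$, and so $G(x)\le H$.
\end{proof}

To verify admissibility we use Rankin's trick in the following form. If $r_i\ge0$, $Y\ge1$ and $s=\lceil\sigma t\rceil$, then
\begin{equation}\label{eq:rankin}
\sum_{|I|=s}\ \prod_{i\in I}r_i\le Y^{-\sigma t}\prod_{i\ge n_0}(1+Yr_i),
\end{equation}
where $I$ runs over the sets of $s$ indices, all at least $n_0$.

\section{Good sequences of slow growth}

We can now prove the main theorem. The product $v_1\cdots v_t$ essentially counts the intervals to be considered, and it will cancel against the contribution of the first $t$ primes to the probability.

\begin{proof}[Proof of Theorem \ref{thm:good}]
We show that every $\sigma>1$ is admissible. Choose $\theta$ and $A>2$ with
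\[\frac1\sigma<\theta<1-\frac2A.\]
Fix $C$, let $t$ be large, and write $v=v_t$. By hypothesis $v_i\ge i^A$ for all $i\ge t$, and in particular $t\le v^{1/A}$. Implied constants may depend on $A$ and $C$.

Put $Y=v^\theta$. For $0\le m\le X_t$, Lemma \ref{lem:prob}, \eqref{eq:R} and \eqref{eq:rankin} give
\begin{equation}\label{eq:one}
P\bigl(N(m)\ge\sigma t\bigr)\le v^{-\theta\sigma t}\prod_{i\ge n_0}\Bigl(1+\frac{YR}{w_i}\Bigr).
\end{equation}
We split the product at $i=t$.

First suppose that $i\le t$. Since
\[YR\log^2v\ll v^{\theta+2/A}\log^3v=o(v),\]
we have $YR/w_i\le v/v_i$. Also $v/v_i\ge1$, and therefore
\begin{equation}\label{eq:head}
\prod_{n_0\le i\le t}\Bigl(1+\frac{YR}{w_i}\Bigr)\le\prod_{i\le t}\frac{2v}{v_i}=\frac{(2v)^t}{v_1\cdots v_t}.
\end{equation}

For $i>t$ we have $v_i\ge\max(v,i^A)$. The function $(\log^2y)/y$ decreases for $y\ge8$, so
\[\sum_{i>t}\frac1{w_i}\le v^{1/A}\,\frac{\log^2v}{v}+\sum_{i>v^{1/A}}\frac{A^2\log^2i}{i^A}\ll v^{1/A-1}\log^2v.\]
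It follows that
\[\sum_{i>t}\frac{YR}{w_i}\ll t^2v^{\theta+1/A-1}\log^3v\le t\,v^{\theta+2/A-1}\log^3v=o(t).\]
Thus the indices $i>t$ contribute at most $e^t$ to the product in \eqref{eq:one}.

There are at most $2X_t$ values of $m$. Summing \eqref{eq:one} over them and using \eqref{eq:head}, we obtain
\begin{align*}
P\bigl(N(m)\ge\sigma t\text{ for some }0\le m\le X_t\bigr)
&\le2\cdot3^tv_1\cdots v_t\cdot v^{-\theta\sigma t}\cdot\frac{(2ev)^t}{v_1\cdots v_t}\\
&=2\bigl(6e\,v^{1-\theta\sigma}\bigr)^t.
\end{align*}
Since $\theta\sigma>1$ and $v\to\infty$, this is less than $2^{-t}$ for large $t$. Hence $\sigma$ is admissible.

Apply Lemma \ref{lem:reduce} to a sequence of values of $\sigma$ decreasing to $1$. Almost surely $G(x)\le(1+o(1))t_x/\delta$, so by \eqref{eq:lower} the sequence is good. The lower bound in \eqref{eq:count} is trivial when $t_x\ge\delta H$. When $t_x<\delta H$ it follows from the same lemma, because then $(\sigma-1)t_x\le(\sigma-1)H$. The upper bound was obtained from Lemma \ref{lem:crt}.
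\end{proof}

\section{Denser sequences without large gaps}

When $v_n=n^A$, the argument just given shows that every $\sigma>A/(A-2)$ is admissible. To reach the constant in \eqref{eq:poly}, we count by the Chinese remainder theorem for as long as the modulus is at most $X_t$, and use randomness only for the remaining primes.

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Take $v_n=\max(n^A,8)$, so that $v_n=n^A$ for $n\ge n_0$. By Lemma \ref{lem:reduce} it suffices to show that every $\sigma>(A-1)/(A-2)$ is admissible. Choose $\theta$ with
\[\frac{A-1}{\sigma}<\theta<A-2.\]
Fix $C$ and let $t$ be large. Write $X=X_t$, $H=Ct$ and $s=\lceil\sigma t\rceil$. Then $\log X=At\log t+O(t)$ and $R\ll t^2\log t$.

For a set $I=\{i_1<\cdots<i_s\}$ with $i_1\ge n_0$, let $Z_I$ be the number of $m\in[0,X]$ such that $p_i\mid M(m)$ for all $i\in I$. Since $\sigma>1$, we have $\prod_{i\in I}v_i\ge v_1\cdots v_s>X$. So there is a $k$ with $0\le k<s$ and
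\begin{equation}\label{eq:k}
\prod_{j\le k}2v_{i_j}\le X<\prod_{j\le k+1}2v_{i_j}.
\end{equation}
Condition on all $p_n$ with $n\le i_k$ (on nothing, if $k=0$). The first $k$ divisibility conditions confine $m$ to at most $H^k$ residue classes modulo $p_{i_1}\cdots p_{i_k}$, and this modulus is at most $X$. At most $2X\prod_{j\le k}(H/v_{i_j})$ values of $m$ remain. Applying Lemma \ref{lem:prob} and \eqref{eq:R} to each of them, we find that
\[\mathbb E Z_I\le2X\prod_{j\le k}\frac{H}{v_{i_j}}\prod_{j>k}\frac{R}{w_{i_j}}.\]

The second inequality in \eqref{eq:k} implies that $X^{1/A}\le\prod_{j\le k+1}2i_j$. Since $w_i\le v_i$, it follows that
\[\mathbb E Z_I\le2X^{1-1/A}\prod_{j\le k}\frac{2Hi_j}{w_{i_j}}\cdot\frac{2Ri_{k+1}}{w_{i_{k+1}}}\cdot\prod_{j>k+1}\frac{R}{w_{i_j}}.\]
Setting $r_i=(2Hi+R)/w_i$, we arrive at a bound that no longer involves $k$,
\begin{equation}\label{eq:ZI}
\mathbb E Z_I\le2RX^{1-1/A}\prod_{i\in I}r_i.
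\end{equation}

We sum this over $I$ using \eqref{eq:rankin} with $Y=t^\theta$. For $n_0\le i\le t$ we have $Yr_i\ll t^{\theta+2}i^{-A}\log^3t$, and so $Yr_i\le(t/i)^A$ when $t$ is large. Hence
\[\prod_{n_0\le i\le t}(1+Yr_i)\le2^t\Bigl(\frac{t^t}{t!}\Bigr)^A\le(2e^A)^t.\]
Because $A>2$, the other indices satisfy
\[\sum_{i>t}Yr_i\ll t^\theta\sum_{i>t}\frac{(ti+t^2\log t)\log^2i}{i^A}\ll t^{\theta+3-A}\log^3t=o(t).\]
If $N(m)\ge\sigma t$ for some $m\in[0,X]$, then some $Z_I$ is positive. By \eqref{eq:ZI}, the probability of this is at most
\[\sum_I\mathbb E Z_I\le2RX^{1-1/A}\,t^{-\theta\sigma t}e^{O(t)}=\exp\bigl((A-1-\theta\sigma)t\log t+O(t)\bigr).\]
This is summable in $t$, since $\theta\sigma>A-1$.
\end{proof}

For still denser sets we no longer bound the number of chosen primes that meet an interval. Instead, as in \cite{McNew}, we use the independence of the choices made at the large prime factors of different integers.

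\begin{proof}[Proof of Theorem \ref{thm:dense}]
The expected value of $\sum_{p\in\mathcal B}1/p$ is finite, so this sum converges almost surely. Thus Lemma \ref{lem:small} applies to $\mathcal B$, with a random $\delta>0$. (The lemma is immediate if $\mathcal B$ is finite.) Note also that $\rho(y)\to0$, since $\sum_p 1/p$ diverges.

Let $x$ be a large integer. For the first assertion fix $\epsilon>0$ and put $H=\lceil\exp(\epsilon\sqrt{\log x})\rceil$. For the second put $H=\lceil(\log x)^{1/\alpha}\rceil$. Each integer in $(x,x+H]$ has at most $k=\log(2x)/\log H$ prime factors greater than $H$. The probability that none of these belongs to $\mathcal B$ is therefore at least
\[\lambda=(1-\rho(H))^k.\]
In the first case $\lambda=\exp(-o(\sqrt{\log x}))$. In the second case $k\rho(H)\ll1/\log\log x$, so $\lambda\to1$. Either way, $H\lambda\ge(\log x)^{1+c}$ for some fixed $c>0$ and all large $x$.

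Let $S$ be the set of integers in $(x,x+H]$ with no prime factor in $\mathcal B\cap[2,H]$, and condition on $\mathcal B\cap[2,H]$. No prime greater than $H$ divides two members of $S$. So the members of $S$ are free independently of one another, each with probability at least $\lambda$. It follows that
\[P\Bigl(|S|\ge\frac{H}{\log\log x}\text{ and no member of $S$ is free}\Bigr)\le\exp\Bigl(-\frac{H\lambda}{\log\log x}\Bigr)\le\frac1{x^2}\]
for large $x$. Almost surely this event occurs for only finitely many $x$. By Lemma \ref{lem:small}, almost surely $|S|\sim\delta H$, so $(x,x+H]$ contains a free integer for all large $x$. This proves the second assertion, and the first follows on letting $\epsilon$ tend to $0$ through a sequence.
\end{proof}

\section{Final Remarks}

In the proof of Theorem \ref{thm:poly}, each prime handled by the Chinese remainder theorem costs a factor of about $t/v_i$, while each later prime costs about $t^2/v_i$. If the smaller cost were valid for all of the primes, the constant in \eqref{eq:poly} would become $A/(A-1)$, for every $A>1$. We expect this to be the truth for our random sequences, though we have no proof. It differs from the constant we obtain by $O(A^{-2})$ as $A\to\infty$.

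The extra factor of $t$ allows for intervals in which most integers have nearly the largest possible number of prime factors of size about $t^A$. We cannot show that such intervals are rare enough, and this is why the argument stops at $A=2$.

\begin{question}
Is there a sifting sequence with $u_n\ll n^2$ for which $G(x)\ll\log x/\log\log x$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bloom} T. F. Bloom, \emph{Erd\H{o}s Problem \#1101}, \url{https://www.erdosproblems.com/1101}.

\bibitem{E51} P. Erd\H{o}s, \emph{Some problems and results in elementary number theory}, Publ. Math. Debrecen \textbf{2} (1951), 103--109.

\bibitem{E66} P. Erd\H{o}s, \emph{On the difference of consecutive terms of sequences defined by divisibility properties}, Acta Arith. \textbf{12} (1966), 175--182.

\bibitem{E81} P. Erd\H{o}s, \emph{Some problems and results on additive and multiplicative number theory}, Analytic Number Theory (Philadelphia, 1980), Lecture Notes in Math., vol. 899, Springer, 1981, pp. 171--182.

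\bibitem{FT} M. Filaseta and O. Trifonov, \emph{On gaps between squarefree numbers II}, J. London Math. Soc. (2) \textbf{45} (1992), 215--221.

\bibitem{Granville} A. Granville, \emph{$ABC$ allows us to count squarefrees}, Internat. Math. Res. Notices (1998), no. 19, 991--1009.

\bibitem{McNew} N. McNew, \emph{Primitive and geometric-progression-free sets without large gaps}, Acta Arith. \textbf{192} (2020), 95--104.

\bibitem{Pandey} M. Pandey, \emph{Squarefree numbers in short intervals}, preprint (2024), arXiv:2401.13981.

\bibitem{SW} P. Sargos and J. Wu, \emph{Multiple exponential sums with monomials and their applications in number theory}, Acta Math. Hungar. \textbf{87} (2000), 333--354.

\bibitem{Sz} E. Szemer\'edi, \emph{On the difference of consecutive terms of sequences defined by divisibility properties II}, Acta Arith. \textbf{23} (1973), 359--361.

\end{thebibliography}

\end{document}
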